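\documentclass[twoside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tend}{\xrightarrow[n\to\infty]{}}

\title{Why do random Fibonacci sequences grow as they do?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janvresse, Rittaud and de la Rue expressed the almost-sure growth rates of the random recurrences $F_{n+2}=F_{n+1}\pm F_n$ and $\widetilde F_{n+2}=|\widetilde F_{n+1}\pm\widetilde F_n|$, with biased signs, as integrals against explicit measures $\nu_\alpha$. We give a short proof of their theorem, covering both recurrences and all values of the bias at once. A suitable random initial condition makes the quotients of consecutive terms stationary, and an elementary property of fractions compares the resulting sequence with the one started from $(1,1)$, up to the first zero of the latter. Neither the reduction of words nor the theory of random matrix products is needed.
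\end{abstract}

\maketitle

\section{Introduction}

Fix $0<p\le1$, and let $(\eps_n)_{n\ge1}$ be independent signs with $\PP(\eps_n=1)=p$ and $\PP(\eps_n=-1)=1-p$. This article is concerned with the two \emph{random Fibonacci sequences} which start from $F_1=F_2=\widetilde F_1=\widetilde F_2=1$ and obey
\begin{align}
F_{n+2}&=F_{n+1}+\eps_nF_n &&\text{(linear case),}\label{lin}\\
\widetilde F_{n+2}&=|\widetilde F_{n+1}+\eps_n\widetilde F_n| &&\text{(non-linear case).}\label{nonlin}
\end{align}
For $p=1/2$, Viswanath \cite{V} found the invariant measure required by Furstenberg's formula \cite{F}, and deduced that $|F_n|^{1/n}\to1.13198824\ldots$ almost surely. Janvresse, Rittaud and de la Rue \cite{JRR08} settled both cases for every $p$. Since \eqref{nonlin} is not given by a product of independent matrices, they relied instead on the reduction of words introduced by Rittaud \cite{R}. They computed the probability that a letter survives the reduction, the law of the reduced word and the compression rate, and translated the result into continued fractions. A monotone coupling then took care of the non-linear case for $p\le1/3$. In \cite{JRR10} they gave a second and more general proof of the integral formula, in which the ergodic theorem is applied to a stationary process constructed by reducing left-infinite words.

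Our aim is to prove the same theorem with no reduction at all. As in \cite{JRR10}, we compare the sequence with a stationary model. Here, however, the model is just the same recurrence with a random second term, and the comparison is a short deterministic lemma.

\subsection{Results}

Let $\nu_\alpha$ be the probability measure of \cite{JRR08}, whose definition is recalled in Section~\ref{SB}, and set
$$\gamma(\alpha):=\int_0^\infty\log x\,d\nu_\alpha(x),\qquad \log^+x:=\log\max(x,1).$$

\begin{theo}[Janvresse, Rittaud, de la Rue]\label{main}\quad
\begin{itemize}
\item {\bf Linear case:} For $0<p\le1$,
$$\frac1n\log|F_n|\tend\gamma_p=\gamma(\alpha)>0\quad\text{a.s.},\qquad\text{with }\ \alpha:=\frac{3p-2+\sqrt{5p^2-8p+4}}{2p}.$$
\item {\bf Non-linear case:} For $1/3<p\le1$,
$$\frac1n\log\widetilde F_n\tend\widetilde\gamma_p=\gamma(\alpha)>0\quad\text{a.s.},\qquad\text{with }\ \alpha:=\frac{2p}{p+\sqrt{p(4-3p)}}.$$
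For $0<p\le1/3$, $\frac1n\log^+\widetilde F_n\to\widetilde\gamma_p=0$ a.s. When $p=1/3$, this limit is again $\gamma(\alpha)$.
\end{itemize}
\end{theo}

\begin{remark}
In \cite{JRR08} the statement for $p\le1/3$ is written with $\log$ instead of $\log^+$. Since $\widetilde F_n$ is an integer, the two differ only when $\widetilde F_n=0$, and these terms have to be set aside. Indeed, for $p\le1/3$ the pair $(1,1)$ almost surely keeps reappearing \cite{HS}, and each time it is followed by $0$ with probability $1-p$. This fact is not used below.
\end{remark}

Section~\ref{stat} constructs the stationary model, Section~\ref{zero} contains the comparison lemma, and Section~\ref{lyap} combines the two. The measures of Section~\ref{stat} come from \cite{JRR08,JRR10}, and we prove all that we need about them. The simplification lies in Sections~\ref{zero} and~\ref{lyap}. The only limit theorems we quote are the following (see \cite{D}).
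\begin{itemize}
\item \emph{Birkhoff's theorem:} the averages of a stationary integrable sequence converge a.s.\ and in $L^1$. Ergodicity is not assumed.
\item \emph{L\'evy's theorem:} if $L$ is an integrable function of $(Q_n)_{n\ge1}$, then $\EE[L\mid Q_1,\dots,Q_n]\to L$ in $L^1$.
\end{itemize}

\section{Stationary sequences}\label{stat}

\subsection{Stern-Brocot intervals and the measure $\nu_\alpha$}\label{SB}

The Stern-Brocot interval of rank $0$ is $[\frac01,\frac10]=[0,\infty]$. Those of rank $r+1$ are the two parts obtained by cutting an interval $[\frac ab,\frac{a'}{b'}]$ of rank $r$ at the mediant $\frac{a+a'}{b+b'}$. Every positive rational eventually appears as an endpoint. The probability $\nu_\alpha$ shares the mass of each interval of rank $r$ between its two parts, in proportions $\alpha$ and $1-\alpha$. The share $\alpha$ goes to the right part if $r$ is even, and to the left part if $r$ is odd.

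When $p=1$, the theorem concerns the ordinary Fibonacci numbers. Then $\alpha=1$, the intervals $[1,2],[\frac32,2],[\frac32,\frac53],\dots$ have full mass, $\nu_1$ sits at the golden ratio, and the result is classical. \emph{From now on $0<p<1$.}

For $0<\alpha<1$, an interval of rank $r$ has mass at most $\max(\alpha,1-\alpha)^r$. Hence the above rule defines a unique measure, which has no atom. Applied to $[0,1/r]$ and $[r,\infty]$, which have rank $r$, the same bound shows that $\log x$ and $\log(1+x)$ are $\nu_\alpha$-integrable.

Following \cite[Section~3]{JRR10}, we describe $\nu_\alpha$ by means of the maps
$$f(x):=1+\frac1x,\qquad g(x):=\frac1{1+x}.$$

\begin{lemma}\label{self}
For $0<\alpha<1$, we have $\nu_\alpha=\alpha\,f_*\nu_\alpha+(1-\alpha)\,g_*\nu_\alpha$.
\end{lemma}

\begin{proof}
The maps $f:\frac ab\mapsto\frac{a+b}a$ and $g:\frac ab\mapsto\frac b{a+b}$ preserve mediants, are decreasing, and send $[0,\infty]$ onto $[1,\infty]$ and $[0,1]$ respectively. So each of them takes a Stern-Brocot interval $I$ of rank $r$ to one of rank $r+1$, exchanging left and right. Since the parity of the rank changes too, the part with share $\alpha$ is sent to the part with share $\alpha$. By induction on $r$, $\nu_\alpha(f(I))=\alpha\,\nu_\alpha(I)$ and $\nu_\alpha(g(I))=(1-\alpha)\,\nu_\alpha(I)$, which proves the lemma.
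\end{proof}

\subsection{Sign of the integral}

We handle the two cases together, dropping the tildes and setting, as in \cite{JRR08}, $c:=1-p$ in the linear case and $c:=p$ in the non-linear case. The number $\alpha$ of Theorem~\ref{main} is then the only positive root of $\psi(t):=t^2-pt-c(1-t)^2$:
\begin{equation}\label{alpha}
\alpha^2=p\alpha+c(1-\alpha)^2.
\end{equation}
Since $\psi(0)<0<\psi(1)$, we have $0<\alpha<1$, and $2\alpha-1$ has the sign of $-4\psi(1/2)=2p+c-1$. Write $\nu:=\nu_\alpha$ and $\gamma:=\gamma(\alpha)$. Integrating $\log x$ in Lemma~\ref{self} gives
\begin{equation}\label{sign}
(1+\alpha)\,\gamma=(2\alpha-1)\int_0^\infty\log(1+x)\,d\nu(x).
\end{equation}
Therefore \emph{$\gamma>0$ in the linear case, and $\gamma$ has the sign of $3p-1$ in the non-linear case.} In the latter case, $\gamma=0$ for $p=1/3$.

\subsection{Distribution of the quotients}

Let $\check\nu$ be the image of $\nu$ under $x\mapsto-x$, and set
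$$D:=\alpha^2+(1-\alpha)=\alpha+(1-\alpha)^2,\qquad \mu:=\frac{\alpha\,\nu+(1-\alpha)^2\,\check\nu}{D}.$$
(This is the Furstenberg measure identified in \cite[Section~5]{JRR08}.) Under $\mu$, sign and modulus are independent, and the modulus has law $\nu$. Take $Q_1$ independent of the signs $(\eps_n)$, and define a Markov chain by
\begin{align*}
Q_1&\sim\mu, & Q_{n+1}&:=1+\eps_n/Q_n &&\text{(linear case),}\\
Q_1&\sim\nu, & Q_{n+1}&:=|1+\eps_n/Q_n| &&\text{(non-linear case).}
\end{align*}

\begin{lemma}\label{stationary}
The chain $(Q_n)$ is stationary. In particular, almost surely no $Q_n$ vanishes, and each $|Q_n|$ has law $\nu$.
\end{lemma}

\begin{proof}
Write $\eps_1/Q_1=\eta/|Q_1|$. The sign $\eta$ is independent of $|Q_1|\sim\nu$. In both cases, by \eqref{alpha},
$$\PP(\eta=1)=\frac{p\alpha+c(1-\alpha)^2}{D}=\frac{\alpha^2}D,\qquad\PP(\eta=-1)=\frac{1-\alpha}D.$$
Now $1-1/f(x)=g(x)$ and $1-1/g(x)=-x$. By Lemma~\ref{self}, the law of $1-1/|Q_1|$ is thus $\alpha\,g_*\nu+(1-\alpha)\check\nu$, and that of $1+\eta/|Q_1|$ is
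$$\frac{\alpha^2f_*\nu+\alpha(1-\alpha)\,g_*\nu+(1-\alpha)^2\check\nu}{D}=\mu.$$
Hence $Q_2\sim\mu$ in the linear case, and $Q_2\sim\nu$ in the non-linear case.
\end{proof}

The sequence $G_1:=1$, $G_{n+1}:=Q_1\cdots Q_n$ obeys the same recurrence as $(F_n)$, with the same signs. It never vanishes, and it is positive in the non-linear case. Birkhoff's theorem, applied to $(\log|Q_n|)$, provides a random variable $L$ such that
\begin{equation}\label{L}
\frac1n\log|G_n|\tend L\quad\text{a.s.},\qquad\EE[L]=\gamma.
\end{equation}
As for any stationary Markov chain, this limit depends only on the starting point. To recall why, put $h(Q_1):=\EE[L\mid Q_1]$. Since $L$ is invariant under the shift of the chain, the Markov property gives $\EE[L\mid Q_1,\dots,Q_n]=h(Q_n)$. So $\EE|L-h(Q_n)|$ tends to $0$ by L\'evy's theorem, while by stationarity it does not depend on $n$. Thus
\begin{equation}\label{h}
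L=h(Q_1)=h(Q_2)\quad\text{a.s.}
\end{equation}

\section{Comparison up to the first zero}\label{zero}

In this section the signs are fixed. Let $\tau:=\inf\{n:F_n=0\}\in\{3,4,\dots,\infty\}$.

\begin{lemma}\label{compare}
Let $(U_n)$ obey the same recurrence as $(F_n)$, with the same signs, starting from $U_1=a>0$ and $U_2=b>0$.
\begin{itemize}
\item[(i)] For all $n<\tau$, $\ \min(a,b)\le U_n/F_n\le\max(a,b)$.
\item[(ii)] If $\tau<\infty$, then $|U_\tau|=|b-a|$ and $F_{\tau+1}=F_{\tau+2}=\pm1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F_{n+2}=s_n(F_{n+1}+\eps_nF_n)$ with $s_n=\pm1$, taking $s_n=1$ in the linear case. Define integers $E_n$ by this same linear recurrence, with $E_1=0$ and $E_2=1$. The vectors $w_n=(E_n,F_n)$ satisfy $w_{n+2}=\pm w_{n+1}\pm w_n$, so by induction
\begin{equation}\label{det}
|E_mF_n-E_nF_m|=1\qquad\text{whenever }|m-n|\in\{1,2\}.
\end{equation}

We claim that $r_n:=E_n/F_n$ lies in $[0,1]$ for all $n<\tau$; this is a classical property of Farey neighbours. It holds for $n=1,2$. Let $3\le n<\tau$, assume the claim for smaller indices, and put $\delta:=1/|F_n|$. By \eqref{det}, $r_{n-2}$ and $r_{n-1}$ are two distinct points of $[0,1]$ at distance at most $\delta$ from $r_n$. This forces $-\delta<r_n<1+\delta$. As $r_n$ and $1$ are integer multiples of $\delta$, the claim follows.

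The sequence $H_n:=aF_n+(b-a)E_n$ starts from $(a,b)$ and satisfies $H_{n+2}=s_n(H_{n+1}+\eps_nH_n)$. For $n<\tau$, the ratio $H_n/F_n=a+(b-a)r_n$ lies between $a$ and $b$. In the linear case $U_n=H_n$ for all $n$. In the non-linear case $H_n>0$ for $n<\tau$, so by induction $U_n=|H_n|$ for $n\le\tau$. This proves (i).

If $\tau<\infty$, \eqref{det} gives $|E_\tau|=|F_{\tau-1}|=1$. Hence $|U_\tau|=|H_\tau|=|b-a|$, and the recurrence gives $F_{\tau+2}=F_{\tau+1}=\pm F_{\tau-1}=\pm1$.
\end{proof}

For $k\ge0$, denote by $F^{(k)}$ the sequence started from $(1,1)$ and driven by the shifted signs $(\eps_{k+n})_{n\ge1}$, and by $\tau_k$ its first zero. Applying (ii) at successive zeros, we recover the fact, familiar from \cite{R,HS}, that the sequence starts afresh after each of them:
\begin{equation}\label{restart}
F_k=0\quad\Longrightarrow\quad (F_{k+n})_{n\ge1}=\pm F^{(k)}.
\end{equation}

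\section{The Lyapunov exponent}\label{lyap}

We do not need to compute $\PP(\tau=\infty)$. It is enough to see what happens according to whether it is positive or zero.

\subsection{When zeros can be avoided}

\begin{prop}\label{transient}
If $\PP(\tau=\infty)>0$, then almost surely $L=\gamma$ and $\frac1n\log|F_n|\to\gamma$.
\end{prop}

\begin{proof}
By Lemma~\ref{compare}(i) applied to $(G_n)$, together with \eqref{L} and \eqref{h},
$$\lim_{n\to\infty}\frac1n\log|F_n|=h(Q_1)\qquad\text{a.s.\ on }\{\tau=\infty\}\cap\{Q_1>0\}.$$
The left-hand side and the event $\{\tau=\infty\}$ involve only the signs, which are independent of $Q_1$. By Fubini's theorem, there is a constant $\ell$ such that the left-hand side equals $\ell$ a.s.\ on $\{\tau=\infty\}$, and $h=\ell$ $\nu$-almost everywhere.

In the linear case we must also consider $Q_1<0$. If moreover $\eps_1=-1$, then $Q_2>0$, so that $h(Q_1)=h(Q_2)=\ell$ a.s. Since $\{\eps_1=-1\}$ has positive probability and is independent of $Q_1$, we get $h(Q_1)=\ell$ a.s.\ on $\{Q_1<0\}$ as well. So in both cases $L=\ell$ a.s., and $\ell=\EE[L]=\gamma$.

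Let $u$ be the probability that $\frac1n\log|F_n|$ fails to converge to $\gamma$ (with $\log0=-\infty$). We have just seen that failure has probability $0$ on $\{\tau=\infty\}$. Given $\tau=k$, it has probability $u$ by \eqref{restart}, because $\{\tau=k\}$ is independent of $F^{(k)}$. Hence $u=\PP(\tau<\infty)\,u$, and $u=0$.
\end{proof}

\subsection{When zeros are certain}

\begin{prop}\label{recurrent}
If $\PP(\tau=\infty)=0$, then almost surely $L\le0$.
\end{prop}

\begin{proof}
Almost surely, every $\tau_k$ is finite. Suppose that in addition $L>0$. Then $|G_n|\to\infty$, so there is a last index $k$ at which $|G_n|$ attains its minimum. Since $|G_{k+1}|>|G_k|$, we have in both cases $G_{k+2}=G_{k+1}+\eps_kG_k$, and this number has the sign of $G_{k+1}$. We may therefore apply Lemma~\ref{compare}(ii), with the shifted signs, to $(G_{k+n})_{n\ge1}$, or to its opposite if we are in the linear case and $G_{k+1}<0$. We obtain
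$$|G_{k+\tau_k}|=|G_{k+2}-G_{k+1}|=|G_k|,$$
contradicting the choice of $k$.
\end{proof}

\subsection{Computation of the Lyapunov exponent}

\begin{proof}[Proof of Theorem~\ref{main}]
In the linear case, and in the non-linear case with $p>1/3$, we have $\EE[L]=\gamma>0$. Proposition~\ref{recurrent} then shows that $\PP(\tau=\infty)>0$, and Proposition~\ref{transient} gives the result.

In the non-linear case with $p\le1/3$, we have $\gamma\le0$, with equality for $p=1/3$. Whichever of the two propositions applies, $L\le0$ a.s. Given $n$ with $F_n\ne0$, let $k$ be the index of the last zero before $n$, or $k=0$ if there is none. By \eqref{restart} and Lemma~\ref{compare}(i) for the shifted signs, $F_n\le G_n/\min(G_{k+1},G_{k+2})$. Consequently, for every $n$,
$$0\le\log^+F_n\le\max_{j\le n+1}\,(\log G_n-\log G_j).$$
By \eqref{L}, $\log G_n-\log G_j=(n-j)L+o(n)$ uniformly in $j\le n+1$. As $L\le0$, the maximum is $o(n)$, which completes the proof.
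\end{proof}

\section{Further developments and open questions}

\subsection{Slopes at the critical parameters}

Section~6.4 of \cite{JRR08} asks for the slopes of the exponents at the points where they become positive. These can be read from \eqref{sign}. The function
$$J(\alpha):=\int_0^\infty\log(1+x)\,d\nu_\alpha(x)=\int_0^\infty\frac{\nu_\alpha([x,\infty])}{1+x}\,dx$$
is continuous on $]0,1[$ by dominated convergence. Indeed, with $\kappa=\max(\alpha,1-\alpha)$, the numerator is at most $\kappa^{\lfloor x\rfloor}$, and for each $r$ it is within $\kappa^r$ of a polynomial in $\alpha$. By \eqref{alpha}, $2\alpha-1\sim p/4$ as $p\to0$ in the linear case, and $2\alpha-1\sim(3p-1)/2$ as $p\to1/3$ in the non-linear case. Hence
$$\lim_{p\searrow0}\frac{\gamma_p}{p}=\frac{J(1/2)}6,\qquad\lim_{p\searrow1/3}\frac{\widetilde\gamma_p}{p-1/3}=J(1/2).$$

\subsection{Recurrences with a coefficient}

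The results of \cite{JRR10} also cover $F_{n+2}=\lambda F_{n+1}\pm F_n$ and its non-linear version, for $\lambda=2\cos(\pi/k)$ with $k\ge3$. We have treated only $\lambda=1$, and our proof of Lemma~\ref{compare} uses the fact that the $F_n$ are integers. Is there an equally short comparison argument for $k\ge4$?

\end{document}
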